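\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cs}{\mathrm{C}^*}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\dist}{\mathrm{dist}}

\title[Elliott intertwining by Baire category]{A Baire category proof of Elliott intertwining for actions of $\Cs$-tensor categories}
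\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the intertwining theorem of Gir\'on Pacheco and Neagu for actions of $\Cs$-tensor categories on separable $\Cs$-algebras. The back-and-forth construction is replaced by two one-line estimates and the Baire category theorem. The proof also shows that the cocycle morphisms need not be extendible.
\end{abstract}
\maketitle

\section*{Introduction}

Intertwining arguments have been the usual last step in the classification of $\Cs$-algebras since Elliott's work on AF-algebras and A$\mathbb T$-algebras (\cite{ElliottAF,ElliottAT}). They turn two morphisms that are mutually inverse up to approximate unitary equivalence into an isomorphism (see \cite[Corollary 2.3.4]{Rordam}). Elliott formulated this principle for abstract categories in \cite{ElliottAbs}. Szab\'o established it for cocycle morphisms between group actions (\cite{Szabo}), and his version enters the dynamical Kirchberg--Phillips theorem (\cite{GS}).

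In \cite[Theorem D]{GN}, Gir\'on Pacheco and Neagu proved the corresponding result for extendible cocycle morphisms between actions of a $\Cs$-tensor category. The purpose of this note is to give a simpler proof of their theorem. As our proof makes no use of extendibility, we omit that hypothesis.

\begin{introthm}[Theorem \ref{thm:main}]\label{thm:A}
Let $\cC$ be a semisimple $\Cs$-tensor category with countably many simple objects up to isomorphism, acting on separable $\Cs$-algebras $A$ and $B$ via $(F,J)$ and $(G,I)$. Suppose that
\[
(\phi,h):(A,F,J)\to(B,G,I)\quad\text{and}\quad(\psi,l):(B,G,I)\to(A,F,J)
\]
are cocycle morphisms whose compositions in both orders are approximately inner. Then there is a cocycle conjugacy which is approximately unitarily equivalent to $(\phi,h)$ and whose inverse is approximately unitarily equivalent to $(\psi,l)$.
\end{introthm}

Two proofs of the extendible case appear in \cite[Section 6]{GN}. One passes through inductive limits of actions and approximate intertwinings of inductive systems. The shorter one invokes \cite[Theorem 3]{ElliottAbs}, and the intertwining then takes place in the proof of that result. There the two morphisms are corrected alternately by inner automorphisms, with each tolerance depending on the earlier corrections, so as to produce two Cauchy sequences with mutually inverse limits.

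We avoid this construction. Choose any inner automorphisms $\alpha_n\to lh$ and $\beta_n\to hl$, and consider
\[
k_n=\beta_n^{-1}h\alpha_n .
\]
The identity $h(lh)=(hl)h$ shows that $k_n\to h$, and the convergence $\beta_n\to hl$ shows that the ranges of the $k_n$ come arbitrarily close to any given vector. By Baire's theorem, a generic element in the closure of the two-sided unitary orbit of $h$ is therefore a cocycle conjugacy. No approximation to its inverse has to be built. Apart from elementary facts on Hilbert modules, the only result we quote is Baire's theorem: in a complete metric space, a countable intersection of dense open sets is dense.

Finding isomorphisms by Baire category is an old idea. Our model is the proof of the Bing shrinking criterion in Edwards' address \cite{Edwards}, which also works in the closure of an orbit. Eisner uses the distance from a vector to the range to show that a generic Hilbert space isometry is unitary (\cite[Theorem 2.2]{Eisner}), and Shlyakhtenko has recently applied Baire's theorem in spaces of embeddings to obtain isomorphisms of operator algebras (\cite{Shl}). The two properties of $k_n$ are a variant of the hypothesis of the one-sided intertwining argument (\cite[Proposition 2.3.5]{Rordam}; see also \cite[Lemma 4.3]{ELN}). In the asymptotic setting, a two-sided theorem is deduced from a one-sided one in \cite[Section 7]{GN}, by way of inductive limits. What we add is the direct passage given by the formula for $k_n$, together with the removal of extendibility.

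The latter seems to be new even when there is no action. If approximate unitary equivalence is defined by multiplier unitaries, the usual proof of \cite[Corollary 2.3.4]{Rordam} requires an extra hypothesis, because a $^*$-homomorphism need not extend to the multiplier algebras (see \cite[Remark 6.2]{Gabe} and the introduction of \cite{Szabo}). Theorem \ref{thm:A}, applied to the category of finite-dimensional Hilbert spaces, shows that the statement itself requires none.

Sections \ref{sec:prelim} and \ref{sec:aue} recall the definitions and check their elementary consequences. The proof is in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hilbert bimodules}
By a \emph{Hilbert $A$-bimodule} we mean a right Hilbert $A$-module with a non-degenerate left action of $A$ by adjointable operators. We write $\rhd$ and $\lhd$ for the two actions and $\boxtimes$ for the internal tensor product, which satisfies $\|y\boxtimes x\|\le\|y\|\|x\|$. Both actions extend to the multiplier algebra $\M(A)$. Bounded bimodule maps commute with the extended actions, and for $u\in\M(A)$ one has
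\begin{equation}\label{eq:mult}
\begin{gathered}
\langle u\rhd x,x'\rangle=\langle x,u^*\rhd x'\rangle,\qquad
\langle x,x'\lhd u\rangle=\langle x,x'\rangle u,\\
(y\lhd u)\boxtimes x=y\boxtimes(u\rhd x).
\end{gathered}
\end{equation}
See \cite{Lance} for background.

\subsection{Actions of \texorpdfstring{$\Cs$}{C*}-tensor categories}
Throughout, all $\Cs$-algebras acted on are separable, and $\cC$ is a semisimple $\Cs$-tensor category whose simple objects have a countable set $\Irr(\cC)\ni 1_\cC$ of representatives. By semisimplicity, for every $X\in\cC$ there are finitely many $X_i\in\Irr(\cC)$ and morphisms
\begin{equation}\label{eq:ss}
s_i:X_i\to X,\qquad t_i:X\to X_i\qquad\text{with}\qquad \sum_i s_it_i=\id_X .
\end{equation}

An \emph{action} $(F,J)$ of $\cC$ on $A$ is a $\Cs$-tensor functor from $\cC$, with its tensor product reversed, to the separable Hilbert $A$-bimodules (\cite[Definition 2.1]{GN}). It thus consists of separable bimodules $F(X)$ with $F(1_\cC)=A$, adjointable bimodule maps $F(f)$ forming a linear $^*$-functor, and natural, associative unitary bimodule maps
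\[
J_{X,Y}:F(Y)\boxtimes F(X)\to F(X\otimes Y).
\]
From now on we fix actions $(F,J)$ on $A$ and $(G,I)$ on $B$.

\subsection{Cocycle morphisms}
We use \cite[Definitions A--C]{GN}, in terms of which \cite[Theorem D]{GN} is stated. The description of morphisms by linear maps goes back to \cite{CHJ} in the unital case.

\begin{defn}\label{def:mor}
A \emph{cocycle morphism} $(\phi,h):(A,F,J)\to(B,G,I)$ consists of a $^*$-homomorphism $\phi:A\to B$ and linear maps $h^X:F(X)\to G(X)$, for $X\in\cC$, with $h^{1_\cC}=\phi$ and
\begin{enumerate}[label=(\roman*)]
\item $h^X(a\rhd x\lhd a')=\phi(a)\rhd h^X(x)\lhd\phi(a')$;\label{c:bimod}
\item $G(f)h^X=h^YF(f)$;\label{c:nat}
\item $\langle h^X(x),h^X(x')\rangle=\phi(\langle x,x'\rangle)$;\label{c:ip}
\item $h^{X\otimes Y}(J_{X,Y}(y\boxtimes x))=I_{X,Y}(h^Y(y)\boxtimes h^X(x))$\label{c:tensor}
\end{enumerate}
for all $a,a'\in A$, $f\in\Hom(X,Y)$, $x,x'\in F(X)$ and $y\in F(Y)$.\footnote{Condition (i) is left out of \cite[Definition A]{GN}. It follows by applying (iv) with one object equal to $1_\cC$ and (ii) to the unitors.} Cocycle morphisms are composed componentwise, and an invertible one is called a \emph{cocycle conjugacy}.
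\end{defn}

We abbreviate $(\phi,h)$ to $h$ and $h^X(x)$ to $hx$, and we denote the set of these morphisms by $\Mor(A,B)$. By \ref{c:ip}, every $h^X$ is contractive. In particular, the components of a cocycle conjugacy are surjective isometries.

\begin{lemma}\label{lem:conj}
Let $h\in\Mor(A,B)$ have isometric components. If $h^X$ is surjective for all $X\in\Irr(\cC)$, then $h$ is a cocycle conjugacy.
\end{lemma}

\begin{proof}
Let $X\in\cC$ and $y\in G(X)$. In the notation of \eqref{eq:ss}, choose $x_i\in F(X_i)$ with $hx_i=G(t_i)y$. Then $h(\sum_iF(s_i)x_i)=y$ by \ref{c:nat}. Hence all components of $h$, including $\phi$, are bijective. Applying their inverses to \ref{c:bimod}--\ref{c:tensor} gives the same identities for the family $\{(h^X)^{-1}\}_{X\in\cC}$.
\end{proof}

\section{Approximate unitary equivalence}\label{sec:aue}

We give $\Mor(A,B)$ the topology of pointwise norm convergence on the spaces $F(X)$ with $X\in\Irr(\cC)$. This is the same as pointwise convergence on every $F(X)$, since \eqref{eq:ss} and \ref{c:nat} give
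\begin{equation}\label{eq:components}
h^X=\sum_iG(s_i)h^{X_i}F(t_i).
\end{equation}
Composition with a fixed cocycle morphism, on either side, is clearly continuous. Choose a countable dense subset of $F(X)$ for each $X\in\Irr(\cC)$, list all their elements as $x_1,x_2,\ldots$, and set
\[
d(h,k)=\sum_{j}2^{-j}\min\{1,\|hx_j-kx_j\|\}.
\]

\begin{lemma}\label{lem:complete}
The function $d$ is a complete metric inducing the topology of $\Mor(A,B)$.
\end{lemma}

\begin{proof}
As all components are contractive and \eqref{eq:components} holds, $d$ is a metric inducing the topology, and a $d$-Cauchy sequence converges pointwise on every $F(X)$. Linearity, the $^*$-homomorphism identities and \ref{c:bimod}--\ref{c:tensor} all pass to pointwise limits, so the limit is a cocycle morphism.
\end{proof}

For a unitary $u\in\M(A)$, put $\Ad(u)x=u\rhd x\lhd u^*$ for $x\in F(X)$. Conditions \ref{c:bimod}--\ref{c:tensor} hold by \eqref{eq:mult} and because $F(f)$ and $J_{X,Y}$ are bimodule maps. These \emph{inner} morphisms form a group $\Inn(A)$ of cocycle conjugacies.

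If $(\Phi,H)\in\Mor(A,B)$ is a cocycle conjugacy, then $\Phi$ extends to an isomorphism $\M(A)\to\M(B)$. By \ref{c:bimod}, the morphisms $H\Ad(u)$ and $\Ad(\Phi(u))H$ agree on the vectors $a\rhd x\lhd a'$ with $a,a'\in A$, and these span a dense subspace of $F(X)$. Thus
\begin{equation}\label{eq:normal}
H\,\Inn(A)\,H^{-1}=\Inn(B).
\end{equation}

\begin{defn}
Two morphisms $k,h\in\Mor(A,B)$ are \emph{approximately unitarily equivalent}, written $k\approx_u h$, if $k\in\overline{\Inn(B)h}$. The elements of $\overline{\Inn(A)}\subseteq\Mor(A,A)$ are called \emph{approximately inner}.
\end{defn}

Note that $d(\beta h,\beta k)=d(h,k)$ for $\beta\in\Inn(B)$. In particular, $\approx_u$ is symmetric.

\section{Two-sided Elliott intertwining}\label{sec:proof}

\begin{theorem}\label{thm:main}
Let $h\in\Mor(A,B)$ and $l\in\Mor(B,A)$ be such that $lh$ and $hl$ are approximately inner. Then there is a cocycle conjugacy $H\in\Mor(A,B)$ with $h\approx_uH$ and $l\approx_uH^{-1}$.
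\end{theorem}

\begin{proof}
Choose $\alpha_n\in\Inn(A)$ and $\beta_n\in\Inn(B)$ with $\alpha_n\to lh$ and $\beta_n\to hl$. By Lemma \ref{lem:complete},
\[
P=\overline{\Inn(B)\,h\,\Inn(A)}\subseteq\Mor(A,B)
\]
is a complete metric space. Since $\|x\|=\lim_n\|\alpha_nx\|=\|lhx\|\le\|hx\|\le\|x\|$, the components of $h$, and hence those of every element of $P$, are isometric.

\smallskip
\emph{Step 1: cocycle conjugacies are dense in $P$.}
Put $k_n=\beta_n^{-1}h\alpha_n$. For $x\in F(X)$ and $y\in G(X)$, we have
\begin{gather}
\|k_nx-hx\|=\|h\alpha_nx-\beta_nhx\|\longrightarrow\|h(lh)x-(hl)hx\|=0,\label{eq:one}\\
\dist(y,k_nF(X))=\dist(\beta_ny,hF(X))\le\|\beta_ny-hly\|\longrightarrow0.\label{eq:two}
\end{gather}
For $X\in\Irr(\cC)$, $y\in G(X)$ and $m\ge1$, consider the open set
\[
U(X,y,m)=\bigcup_{x\in F(X)}\{k\in P:\|kx-y\|<1/m\}.
\]
It is dense in $P$. Indeed, let $\alpha\in\Inn(A)$ and $\beta\in\Inn(B)$. The morphisms $\beta k_n\alpha\in P$ converge to $\beta h\alpha$ by \eqref{eq:one}, and they eventually lie in $U(X,y,m)$ by \eqref{eq:two} applied to $\beta^{-1}y$.

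Now let $X$ range over $\Irr(\cC)$, $y$ over a countable dense subset of $G(X)$, and $m$ over the positive integers. By Baire's theorem, the intersection of the sets $U(X,y,m)$ is dense in $P$. If $k$ belongs to it and $X\in\Irr(\cC)$, then the isometry $k^X$ has dense range, so it is surjective. By Lemma \ref{lem:conj}, $k$ is a cocycle conjugacy.

\smallskip
\emph{Step 2: $P=\overline{\Inn(B)h}$.}
The right-hand side is a closed $\Inn(B)$-invariant subset of $P$, so it suffices to show that it contains $h\alpha$ for each $\alpha\in\Inn(A)$. By Step 1, there are cocycle conjugacies $H_n\to h$. Then $\gamma_n=H_n\alpha H_n^{-1}$ is inner by \eqref{eq:normal}, and
\[
d(\gamma_nh,H_n\alpha)=d(\gamma_nh,\gamma_nH_n)=d(h,H_n)\longrightarrow0.
\]
Since $H_n\alpha\to h\alpha$, it follows that $\gamma_nh\to h\alpha$.

\smallskip
\emph{Step 3: conclusion.}
Let $H$ be any cocycle conjugacy in $P$. By Step 2, $H\approx_uh$. Hence $Hl\in\overline{\Inn(B)hl}\subseteq\overline{\Inn(B)}$, and \eqref{eq:normal} gives
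\[
l\in\overline{H^{-1}\Inn(B)}=\overline{\Inn(A)H^{-1}}.
\]
That is, $l\approx_uH^{-1}$.
\end{proof}

\begin{rmk}
The proof shows that the cocycle conjugacies form a dense $G_\delta$ subset of the approximate unitary equivalence class of $h$, and that each of them can serve as $H$. The only facts used about $\Inn(A)$ and $\Inn(B)$ are that they are groups of cocycle conjugacies and that \eqref{eq:normal} holds. The same proof therefore applies when all unitaries, in both the hypothesis and the conclusion, are taken in the minimal unitisations.
\end{rmk}

\end{document}
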